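\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\hull}[1]{\left\langle #1\right\rangle}
\newcommand{\Ap}{\boldsymbol{A}_p}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{A short proof of the bootstrap percolation threshold on the high-dimensional Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In random $2$-neighbour bootstrap percolation, the vertices of a graph start out infected independently with probability $p$, and the infection then passes to every vertex with two infected neighbours. Kang, Missethan and Schmid showed that on the Hamming graph $\square_{i=1}^n K_k$ with $2\le k\le 2^{\sqrt n}$, the critical probability for complete infection has order $n^{-2}k^{-2\sqrt n+1}$. We give a short, self-contained proof of their theorem, with the same constants. The lower bound comes from a recursion in one parameter, the number of initially infected vertices used. The upper bound comes from the second moment method, applied to sequences in which each vertex can be recognised from the preceding ones. The proof works for every $k\ge2$ once $2\sqrt n$ is replaced by $t+n/t$, where $t$ is the integer nearest to $\sqrt n$.
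\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Motivation}
Bootstrap percolation is a model for the spread of an infection which goes back to Chalupa, Leath and Reich \cite{CLR}. In the $2$-neighbour process on a graph $G=(V,E)$ one starts from a set $A_0=A\subseteq V$ of infected vertices and puts
\[
A_j\coloneqq A_{j-1}\cup\{v\in V : |N(v)\cap A_{j-1}|\ge 2\}\quad (j\ge1),
\qquad [A]\coloneqq\bigcup_{j\ge0}A_j .
\]
In the random version, the initial set $\Ap$ contains each vertex independently with probability $p$, and $G$ \emph{percolates} if $[\Ap]=V$. The \emph{critical probability} $p_c(G,2)$ is the value of $p$ for which this event has probability $1/2$.

On grids of fixed dimension, the order of $p_c$ was found by Aizenman and Lebowitz \cite{AL}, and the sharp threshold in two dimensions by Holroyd \cite{Ho}. We are concerned with the \emph{Hamming graph} $\square_{i=1}^nK_k$, whose vertices are the words of length $n$ over $k$ letters, two words being adjacent if they differ in exactly one coordinate. For fixed $n$ and $k\to\infty$ it was studied by Gravner, Hoffman, Pfeiffer and Sivakoff \cite{GHPS} and by Slivken \cite{Sl}. For the hypercube, where $k=2$ and $n\to\infty$, Balogh and Bollob\'as \cite{BB} proved that $p_c=\Theta(n^{-2}2^{-2\sqrt n})$, and Balogh, Bollob\'as and Morris \cite{BBM} found the leading constant. Kang, Missethan and Schmid \cite{KMS} determined the order of $p_c$ for all $2\le k\le 2^{\sqrt n}$. Recently Chen and Yang \cite{CY} proved the much more precise estimate
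\begin{equation}\label{eq:CY}
p_c\left(\square_{i=1}^nK_k,2\right)=\frac{2\lambda_kk^2}{(k-1)^2}\,n^{-2}k^{-2\sqrt n+1}\left(1+\frac{2\ln n+O_k(1)}{\sqrt n}\right)
\end{equation}
for every \emph{fixed} $k$, where $\lambda_k\in(1,1+1/k)$ is an explicit constant.

The proofs in \cite{KMS} and \cite{CY} require long calculations. The aim of this paper is to show that the theorem of \cite{KMS} follows from two short counting arguments.\footnote{Asymptotic statements refer to $n\to\infty$ and are uniform in $k$, and \emph{whp} means with probability $1-o(1)$.}

\subsection{Main results and key proof techniques}
We give a new proof of the following theorem.

\begin{thm}[Kang, Missethan and Schmid \cite{KMS}]\label{thm:KMS}
Let $2\le k\le 2^{\sqrt n}$ and $G=\square_{i=1}^nK_k$, and put $p_*\coloneqq n^{-2}k^{-2\sqrt n+1}$.
\begin{enumerate}[label=(\alph*)]
\item If $p\le p_*$, then whp $G$ does not percolate.
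\item If $p\ge 200p_*$, then whp $G$ percolates.
\end{enumerate}
\end{thm}

It is convenient to round $\sqrt n$ at the outset, and this also removes the restriction on $k$. Let $t$ be the integer nearest to $\sqrt n$ and put
\[
\sigma\coloneqq t+\frac nt,\qquad p_0\coloneqq n^{-2}k^{1-\sigma}.
\]
An exponent of this form already occurs for fixed $n$ in the work of Slivken \cite{Sl}.

\begin{thm}\label{thm:main}
Let $k=k(n)\ge2$ be arbitrary and $G=\square_{i=1}^nK_k$.
\begin{enumerate}[label=(\alph*)]
\item If $p\le \frac32p_0$, then whp $G$ does not percolate.
\item If $p\ge 200p_0$, then whp $G$ percolates.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:KMS} follows at once. Indeed, $\sigma-2\sqrt n=(t-\sqrt n)^2/t$ lies between $0$ and $1/(4t)$, and $\sqrt n\le2t$. So for $k\le2^{\sqrt n}$ we have
\[
1\le p_*/p_0=k^{\sigma-2\sqrt n}\le 2^{1/2}<3/2 .
\]

For the lower threshold we use the standard description of the process as a sequence of merges \cite{BB,Ho}, and we stop at a critical scale, as Aizenman and Lebowitz \cite{AL} did. The proofs in \cite{BB,BBM,KMS} and the proof of \eqref{eq:CY} measure progress by the \emph{dimension} of the infected region. In \cite{KMS} this leads to a sum over three dimensions and a distance, to the van den Berg--Kesten inequality, and to a separate enumeration in dimensions up to $14$. We measure progress by the \emph{number of initially infected vertices} used. The dimension then enters only through an upper bound, a merge is counted by translating one part against the other, and the resulting recursion is solved by a geometric series. The idea of stopping at a given number of initially infected elements is familiar from the witness sets of graph bootstrap percolation \cite{BBMgraph}. Chen and Yang also merge parts of the initial set and count their relative positions in \cite[Section~6]{CY}, where they determine the order of $\log p_c$ for the $r$-neighbour process on the hypercube.

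For the upper threshold we follow \cite{KMS} in applying the second moment method to sequentially spanning sequences, a notion which comes from \cite{BB,BBM}. The hard part in \cite{KMS} is to count the pairs of sequences with a given number of common vertices, because these vertices may occupy many different positions. We impose one extra condition on the sequences, at the cost of a factor of at most $4/3$ per step. Under this condition a common vertex is \emph{forced} as soon as it comes within reach, so that only the position of the first one has to be specified. Chen and Yang \cite[Section~4]{CY} also pass to a subfamily for their second moment, and then count pairs by the size of their intersection. We need no such count.

Apart from the inequalities of Markov and Chebyshev, the proof uses no outside result.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and states two deterministic facts, which are verified in Appendix~\ref{app}. The two parts of Theorem~\ref{thm:main} are derived in Sections~\ref{sec:lower} and~\ref{sec:upper}, and the lemmas stated there are proved in Sections~\ref{sec:lowerproofs} and~\ref{sec:upperproofs}. Section~\ref{sec:discussion} comments on the range of $k$ and on the constants.

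\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
From now on $n$ is sufficiently large, $k\ge2$, and $G=\square_{i=1}^nK_k$ has vertex set $V=\mathbb Z_k^n$. The translations $v\mapsto v+x$ are automorphisms of $G$.

A \emph{projection} is a subset $H\subseteq V$ obtained by fixing the values of some coordinates and leaving the others \emph{free}. Its \emph{dimension} is the number of free coordinates, so $|H|=k^{\dim H}$. For a non-empty set $S\subseteq V$, we write $\hull S$ for the smallest projection containing $S$. Its free coordinates are those on which $S$ is not constant. The graph distance between projections $H$ and $H'$ equals the number of coordinates which they fix at different values. Hence
\begin{equation}\label{eq:dim}
\dim\hull{H\cup H'}\le\dim H+\dim H'+\dist(H,H'),
\end{equation}
with equality if $H'$ is a single vertex.

Both thresholds are governed by the quadratic
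\[
g(s)\coloneqq s^2-\sigma s+n=(s-t)(s-n/t).
\]
Since $|t-\sqrt n|<1/2$ and $n$ is an integer, we have $t^2-t\le n\le t^2+t$, that is, $|n/t-t|\le1$. Therefore $\sigma\le2t+1$ and
\begin{equation}\label{eq:g}
u(u-1)\le g(s)\le u(u+1),\qquad\text{where } u=|s-t|.
\end{equation}

\subsection{Deterministic bootstrap percolation}
A set $U\subseteq V$ is \emph{closed} if no vertex outside $U$ has two neighbours in $U$. Thus $[A]$ is the smallest closed set containing $A$. The following facts are well known (see \cite{KMS,Sl}).

\begin{lem}\label{lem:det}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A union of projections with pairwise distances at least three is closed.
\item If a closed set contains a projection $H$ and a vertex $x$ with $\dist(x,H)\le2$, then it contains $\hull{H\cup\{x\}}$.
\end{enumerate}
\end{lem}

\section{The lower threshold: Proof of Theorem~\ref{thm:main}(a)}\label{sec:lower}
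The probability of percolation increases with $p$, so we may take $p=\frac32p_0$.

\begin{definition}
Two non-empty sets $S,T\subseteq V$ are \textbf{close} if $\dist(\hull S,\hull T)\le2$. \textbf{Clusters} are defined recursively: every singleton is a cluster, and so is the union of two disjoint close clusters. An \textbf{$(i,j)$-pair} is an ordered pair $(S,T)$ of disjoint close clusters with $|S|=i$ and $|T|=j$.
\end{definition}

By \eqref{eq:dim} and induction, every cluster $S$ satisfies
\begin{equation}\label{eq:clusterdim}
\dim\hull S\le 2|S|-2 .
\end{equation}
A percolating set has to contain a merge that reaches size $t$.

\begin{lem}\label{lem:cross}
If $[A]=V$, then there is an $(i,j)$-pair $(S,T)$ with $S\cup T\subseteq A$ and $j\le i<t\le i+j$.
\end{lem}

Let $E_s$ be the expected number of clusters of size $s$ contained in $\Ap$, and let $E_{i,j}$ be the expected number of $(i,j)$-pairs $(S,T)$ with $S\cup T\subseteq\Ap$.

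\begin{lem}\label{lem:count}
For all positive integers $s,i,j$,
\begin{align}
E_s&\le\tfrac32\,n^{-2}k^{g(s)},\label{eq:Es}\\
E_{i,j}&\le\tfrac98\,n^{-2}k^{g(i+j)-2(i-1)(j-1)}.\label{eq:Eij}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $1\le j\le i<t\le i+j$. Then $0\le i+j-t\le j-1$, so \eqref{eq:g} gives
\[
g(i+j)\le j(j-1)\le 2(i-1)(j-1).
\]
Here the second inequality is trivial for $j=1$, and otherwise follows from $j\le i\le2(i-1)$. Hence $E_{i,j}\le\frac98n^{-2}$ by \eqref{eq:Eij}. There are fewer than $t^2$ choices for $(i,j)$, so Lemma~\ref{lem:cross} and Markov's inequality yield
\[
\prob{G\text{ percolates}}\le\tfrac98\,t^2n^{-2}=O(1/n).\qedhere
\]
\end{proof}

\section{The upper threshold: Proof of Theorem~\ref{thm:main}(b)}\label{sec:upper}
Again by monotonicity, we may take $p=200p_0$. Put $\ell\coloneqq2t$.

\begin{definition}
Let $0\le m\le\ell$. For a sequence $v=(v_0,\dots,v_m)$ of vertices, write $H_j\coloneqq\hull{\{v_0,\dots,v_j\}}$. We call $v$ a \textbf{chain} of length $m$ if
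\[
\dist(v_j,H_{j-1})=2\quad(1\le j\le m)\qquad\text{and}\qquad\dist(v_j,H_{j-2})\ge3\quad(2\le j\le m).
\]
\end{definition}

The first condition is that of \cite{KMS}. It implies that the vertices of $v$ are distinct, that $\dim H_j=2j$, and, by Lemma~\ref{lem:det}(b), that $H_j\subseteq[\{v_0,\dots,v_j\}]$. The purpose of the second condition is the following property, valid for $1\le j\le m$:
\begin{equation}\label{eq:forced}
\text{$v_j$ is the only vertex of the chain at distance exactly two from $H_{j-1}$.}
\end{equation}
Indeed, if $i<j$ then $v_i\in H_{j-1}$, and if $i>j$ then $v_i$ has distance at least three from $H_{i-2}\supseteq H_{j-1}$.

Let us count the ways to extend a chain of length $j-1$ by a vertex $v_j$. We choose two of the $n-2j+2$ fixed coordinates of $H_{j-1}$, a new value in each of them, and arbitrary values in the $2j-2$ free coordinates. For $j\ge2$, the second condition excludes exactly those vertices which agree with $H_{j-2}$ in both coordinates that are fixed in $H_{j-2}$ but free in $H_{j-1}$. So the number of extensions depends only on $j$, and it equals
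\begin{equation}\label{eq:C}
C_1=\binom n2(k-1)^2,\qquad C_j=\binom{n-2j+2}{2}(k-1)^2k^{2j-2}\left(1-k^{-2}\right)\quad(2\le j\le\ell).
\end{equation}
Put $\mu_j\coloneqq pC_j$. When we use set notation for a chain, we mean its set of vertices. Let $X$ be the number of chains of length $\ell$ contained in $\Ap$, so that
\begin{equation}\label{eq:EX}
\expec X=k^np\prod_{j=1}^\ell\mu_j .
\end{equation}
The next two lemmas control the variance of $X$, and the third completes the infection.

\begin{lem}\label{lem:overlap}
For every chain $v$ of length $\ell$,
\[
\sum_{w:\;w\cap v\ne\emptyset}p^{|w\setminus v|}\le(\ell+1)^2\,2^{\ell+1}\prod_{j=1}^\ell\max\{1,\mu_j\},
\]
where the sum is over chains $w$ of length $\ell$.
\end{lem}

\begin{lem}\label{lem:bottleneck}
We have $k^np\prod_{j=1}^\ell\min\{1,\mu_j\}\ge n^{-2}2^{4t-6}$.
\end{lem}

\begin{lem}\label{lem:finish}
Whp every projection $H\ne V$ with $\dim H\ge4t$ is at distance exactly one from some vertex of $\Ap$.
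\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The events $v\subseteq\Ap$ and $w\subseteq\Ap$ are independent if the chains $v$ and $w$ are disjoint. Hence, by Lemma~\ref{lem:overlap},
\[
\Var X\le\sum_vp^{\ell+1}\sum_{w:\;w\cap v\ne\emptyset}p^{|w\setminus v|}\le\expec X\,(\ell+1)^2\,2^{\ell+1}\prod_{j=1}^\ell\max\{1,\mu_j\}.
\]
Chebyshev's inequality, \eqref{eq:EX} and Lemma~\ref{lem:bottleneck} now give
\[
\prob{X=0}\le\frac{\Var X}{\expec X^2}\le\frac{(\ell+1)^2\,2^{\ell+1}}{k^np\prod_{j=1}^\ell\min\{1,\mu_j\}}=O\left(n^32^{-2t}\right)=o(1).
\]
So whp $X\ge1$ and the conclusion of Lemma~\ref{lem:finish} holds. In that case, let $H$ be a projection of largest dimension contained in $[\Ap]$. As $X\ge1$, we have $\dim H\ge2\ell=4t$. If $H\ne V$, then some vertex of $\Ap$ is at distance one from $H$, and Lemma~\ref{lem:det}(b) gives a larger projection in $[\Ap]$. Thus $H=V$.
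\end{proof}

\section{Proofs of auxiliary results for the lower threshold}\label{sec:lowerproofs}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Partition $A$ into as few clusters as possible. No two parts are close, so by Lemma~\ref{lem:det}(a) the union of the projections $\hull S$ over all parts $S$ is closed. It contains $A$ and therefore equals $V$. No edge joins two of these projections and $G$ is connected, so there is only one part. Thus $A$ is a cluster with $\hull A=V$, and $|A|>n/2\ge t$ by \eqref{eq:clusterdim}.

Now take a smallest cluster of size at least $t$ contained in $A$. Since $t\ge2$, it is the union of two disjoint close clusters, and by minimality both have size less than $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $N_s$ be the number of clusters of size $s$, so that $E_s=N_sp^s$. A ball of radius two in $G$ has
\[
1+n(k-1)+\binom n2(k-1)^2\le\frac{n^2k^2}2
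\]
vertices. Fix clusters $S$ and $T$ of sizes $i$ and $j$. The translate $T+x$ is close to $S$ if and only if $\dist(y,z+x)\le2$ for some $y\in\hull S$ and $z\in\hull T$. By \eqref{eq:clusterdim}, the number of such $x\in V$ is at most
\[
k^{2i-2}\cdot k^{2j-2}\cdot\frac{n^2k^2}2=\frac{n^2}2k^{2i+2j-2}.
\]
Every translation permutes the clusters of size $j$, so each $(i,j)$-pair equals $(S,T+x)$ for exactly $k^n$ triples $(S,T,x)$. Hence there are at most $\frac{n^2}2k^{2i+2j-2-n}N_iN_j$ such pairs. Each of them lies in $\Ap$ with probability $p^{i+j}$, and so
\begin{equation}\label{eq:merge}
E_{i,j}\le\frac{n^2}2\,k^{2i+2j-2-n}E_iE_j .
\end{equation}
Since $g(i)+g(j)=g(i+j)-2ij+n$, it follows from \eqref{eq:merge} that \eqref{eq:Eij} holds whenever \eqref{eq:Es} holds for both $i$ and $j$.

It remains to prove \eqref{eq:Es}, which we do by induction. For $s=1$ we have $E_1=k^np=\frac32n^{-2}k^{g(1)}$. A cluster of size $s\ge2$ is the union of an $(i,j)$-pair with $i+j=s$ and $i\ge j$. For such $i$ and $j$ we have $(i-1)(j-1)\ge j-1$. Using \eqref{eq:Eij} and $k\ge2$, we obtain
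\[
E_s\le\sum_{1\le j\le s/2}E_{s-j,j}\le\tfrac98\,n^{-2}k^{g(s)}\sum_{j\ge1}4^{-(j-1)}=\tfrac32\,n^{-2}k^{g(s)}.\qedhere
\]
\end{proof}

\section{Proofs of auxiliary results for the upper threshold}\label{sec:upperproofs}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Classify the chains $w$ that meet $v$ according to the set $I=w\cap v$, the least index $i$ with $w_i\in I$, and the vertex $x=w_i$. There are at most $2^{\ell+1}(\ell+1)^2$ classes. Fix one of them. Give the vertices of $I$ weight $1$ and all other vertices weight $p$, and let the weight of a sequence be the product of the weights of its vertices. A chain $w$ in the class then has weight $p^{|w\setminus v|}$. It suffices to show that the class has total weight at most $\prod_{j=1}^\ell\max\{1,\mu_j\}$.

There are $k^nC_1\cdots C_i$ chains of length $i$, and by translation invariance exactly $C_1\cdots C_i$ of them end in $x$. Every initial segment $(w_0,\dots,w_i)$ of a chain in the class is one of these and has weight $p^i$. So these segments have total weight at most $\mu_1\cdots\mu_i$.

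Now let $j>i$, fix an initial segment $(w_0,\dots,w_{j-1})$ of a chain in the class, and let $H=\hull{\{w_0,\dots,w_{j-1}\}}$. Consider the possible values of $w_j$ among the chains of the class with this initial segment.
\begin{itemize}
\item If some $y\in I$ has distance exactly two from $H$, then $w_j=y$ by \eqref{eq:forced}, because each of these chains contains $y$. So there is one possible value, and it has weight $1$.
\item Otherwise $w_j\notin I$. So there are at most $C_j$ possible values, and each has weight $p$.
\end{itemize}
In both cases the possible values have total weight at most $\max\{1,\mu_j\}$. Passing from segments of length $j-1$ to segments of length $j$ therefore multiplies the total weight by at most this factor. Applying this for $j=i+1,\dots,\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
Put $\nu_j\coloneqq16k^{2j+1-\sigma}$ for $j\ge0$. As $(k-1)^2\ge k^2/4$, $1-k^{-2}\ge3/4$ and $\ell=o(n)$, it follows from \eqref{eq:C} that $C_j\ge\left(\frac3{32}-o(1)\right)n^2k^{2j}$, uniformly for $1\le j\le\ell$. Since $200\cdot\frac3{32}>16$, we get $\mu_j\ge\nu_j$ for these $j$. Moreover, $p\ge n^{-2}\nu_0$.

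The sequence $(\nu_j)$ is increasing, so $\prod_{j=1}^\ell\min\{1,\nu_j\}=\prod_{j=1}^{s-1}\nu_j$ for some integer $s\ge1$. Writing $u=|s-t|$, we have $g(s)\ge u(u-1)\ge0$ by \eqref{eq:g}, and hence
\[
k^np\prod_{j=1}^\ell\min\{1,\mu_j\}\ge n^{-2}k^n\prod_{j=0}^{s-1}\nu_j=n^{-2}16^sk^{g(s)}\ge n^{-2}2^{4(t-u)+u(u-1)}\ge n^{-2}2^{4t-6}.
\]
The last step uses that $(u-2)(u-3)\ge0$ for every integer $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
There are $(k+1)^n\le e^{kn}$ projections. If $H\ne V$ and $\dim H\ge4t$, then at least $|H|\ge k^{4t}$ vertices are at distance one from $H$. Since $\sigma\le2t+1$, we have $pk^{4t}\ge n^{-2}k^{2t}\ge2kn$ for large $n$. By the union bound, the conclusion fails with probability at most $e^{kn}\exp(-pk^{4t})\le e^{-kn}$.
\end{proof}

\section{Concluding discussion}\label{sec:discussion}
Kang, Missethan and Schmid \cite{KMS} left open whether Theorem~\ref{thm:KMS} holds without an upper bound on $k$. Theorem~\ref{thm:main} shows that part (b) does and part (a) does not. If $n=t^2+t$, then
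\[
p_*/p_0=k^{(t-\sqrt n)^2/t}=k^{(1+o(1))/(4\sqrt n)}.
\]
So if $(\log k)/\sqrt n\to\infty$ along these values of $n$, then $p_*/p_0\to\infty$, and whp $G$ percolates at $p=p_*$.

We have not tried to optimise the constants, and our argument does not recover the sharp threshold \eqref{eq:CY}. The leading constant in \eqref{eq:CY} tends to $2$ as $k\to\infty$, which suggests the following question.

\begin{problem}
Is $p_c\left(\square_{i=1}^nK_k,2\right)=(2+o(1))p_0$ whenever both $n$ and $k$ tend to infinity?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A}, 21:3801--3813, 1988.

\bibitem{BB} J. Balogh and B. Bollob\'as. Bootstrap percolation on the hypercube. \emph{Probab. Theory Related Fields}, 134:624--648, 2006.

\bibitem{BBM} J. Balogh, B. Bollob\'as, and R. Morris. Bootstrap percolation in high dimensions. \emph{Combin. Probab. Comput.}, 19:643--692, 2010.

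\bibitem{BBMgraph} J. Balogh, B. Bollob\'as, and R. Morris. Graph bootstrap percolation. \emph{Random Structures Algorithms}, 41:413--440, 2012.

\bibitem{CLR} J. Chalupa, P. L. Leath, and G. R. Reich. Bootstrap percolation on a Bethe lattice. \emph{J. Phys. C}, 12:L31--L35, 1979.

\bibitem{CY} W. Chen and J. Yang. Bootstrap percolation on Hamming graphs. arXiv:2612.28216, 2026.

\bibitem{GHPS} J. Gravner, C. Hoffman, J. Pfeiffer, and D. Sivakoff. Bootstrap percolation on the Hamming torus. \emph{Ann. Appl. Probab.}, 25:287--323, 2015.

\bibitem{Ho} A. E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields}, 125:195--224, 2003.

\bibitem{KMS} M. Kang, M. Missethan, and D. Schmid. Bootstrap percolation on the high-dimensional Hamming graph. arXiv:2406.13341, 2024.

\bibitem{Sl} E. Slivken. Bootstrap percolation on the Hamming torus with threshold 2. \emph{Internet Math.}, 2017.

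\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:det}}\label{app}

(a) A vertex outside a projection $H$ disagrees with $H$ in some fixed coordinate, and a neighbour in $H$ can only be obtained by correcting that coordinate. So it has at most one neighbour in $H$. Moreover, no vertex has neighbours in two projections at distance at least three.

(b) Let $U$ be the closed set. There is nothing to prove if $x\in H$. Suppose that $\dist(x,H)=1$, and let $r$ be the fixed coordinate in which $x$ disagrees with $H$. For $h\in H$, let $L(h)$ be the copy of $K_k$ obtained from $h$ by varying coordinate $r$. These cliques partition $\hull{H\cup\{x\}}$. The one containing $x$ has two vertices in $U$ and so lies in $U$. If $L(h)\subseteq U$ and $h'\in H$ is adjacent to $h$, then every vertex of $L(h')\setminus\{h'\}$ is adjacent to $h'$ and to a vertex of $L(h)$, so $L(h')\subseteq U$. Since $H$ is connected, all the cliques lie in $U$.

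If $\dist(x,H)=2$, then the middle vertex $y$ of a shortest path from $x$ to $H$ has two neighbours in $U$, so $y\in U$. By the cases already treated, $U$ contains $H'=\hull{H\cup\{y\}}$, and then also $\hull{H'\cup\{x\}}\supseteq\hull{H\cup\{x\}}$. \qed

\end{document}
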